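\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tP}{\tilde P}
\newcommand{\tT}{\tilde T}
\newcommand{\tC}{\tilde C}
\newcommand{\ta}{\tilde\alpha}
\newcommand{\tb}{\tilde\beta}
\newcommand{\oQ}{\overline{Q}_*}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}_1}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{On the Large System Approximation for Rician MIMO Channels:
A Sharp Non-Asymptotic Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The ergodic mutual information of a Rician MIMO channel with Kronecker
correlation is commonly replaced by a large system approximation. The error
is known to be $O(1/t)$ when the number $t$ of transmit antennas and the
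number of receive antennas grow proportionally, the signal to noise ratio
(SNR) is fixed, and all the matrices of the model have bounded norms. It is
shown here that the error is less than half a nat for every such channel,
whatever the dimensions, the SNR, the line of sight component, the
correlations and the input covariance. More precisely, the worst case absolute
error is determined exactly for each pair of dimensions, and it tends to
$1/2$. A second bound, explicit and linear in the SNR, gives the rate $1/t$
with no condition on the line of sight component. As a consequence, the
covariance matrix that maximizes the approximation always achieves the
capacity within one nat. In the classical asymptotic regime its loss, known
to be $O(1/t)$, is proved to be $O(1/t^3)$.
\end{abstract}

\section{Introduction}

Following Telatar \cite{Tel}, the performance of a coherent Multiple Input
Multiple Output (MIMO) link over a fast fading channel is measured by its
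Ergodic Mutual Information (EMI) $I(Q)$, a function of the input covariance
matrix $Q$. When the channel is correlated and has a line of sight component,
$I(Q)$ is hard to evaluate and to maximize. One usually works instead with a
large system approximation $\bar I(Q)$, which only requires solving two scalar
equations. This paper determines how far apart the two quantities can be.

The approximation was derived by the replica method in \cite{MSS} for Rayleigh
channels and in \cite{Tar} for Rician channels. Hachem, Loubaton and Najim
\cite{HLN} proved that its error is $o(t)$, where $t$ is the number of
transmit antennas. The rate $O(1/t)$ was obtained in \cite{HKLNP} in the
Rayleigh case, and by Dumont, Hachem, Lasaulce, Loubaton and Najim
\cite{DHLLN} in the Rician case. The latter work, which is the starting point
of ours, also shows that the maximizer of $\bar I$ achieves the capacity up to
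$O(1/t)$. It assumes proportional dimensions, a fixed noise level and
uniformly bounded matrices. With the usual normalization, the last condition
excludes a line of sight matrix of rank one.

Later work has mostly widened the model, to frequency selective channels
\cite{DL}, distributed antennas \cite{ZWJGW} and general Gaussian correlations
\cite{ZTZXS}. The rank one case without correlation is treated in \cite{PMC}.
These results are asymptotic at a fixed signal to noise ratio (SNR).
Non-asymptotic comparisons between a Gaussian matrix and its free probability
model, valid for any mean, are due to Bandeira, Boedihardjo and van Handel
\cite{BBvH}. Their resolvent bounds deteriorate polynomially as the spectral
parameter approaches the real axis, which here means as the SNR grows. On the
free side, variational formulas for the log-determinant are given in
\cite{MS,Kar}. We know of no earlier bound on $I-\bar I$ that is uniform over
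all correlated Rician channels and all SNRs.

We prove that $|I(Q)-\bar I(Q)|<1/2$ with no assumption at all, and we find
the optimal constant for each pair of dimensions. The proof does not go
through an approximation of the resolvent. Its main observation is that the
error is a subharmonic function of the input covariance, for the invariant
Laplacian of the cone of positive matrices. A maximum principle then reduces
the upper bound to a square uncorrelated channel at infinite SNR, where the
error turns out to be monotone in the variance of the fading. A separate
interpolation argument gives an explicit form of the rate $1/t$, and improves
the capacity loss of \cite{DHLLN} from $O(1/t)$ to $O(1/t^3)$.

Section \ref{sec:model} describes the model and lists the results. The error
bounds are stated in Section \ref{sec:emi} and applied to the capacity in
Section \ref{sec:cap}. The longer proofs are in the appendices.

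\section{Problem statement}\label{sec:model}

\subsection{General notations}

We write $M^H$, $\|M\|$ and $\|M\|_F$ for the adjoint, the spectral norm and
the Frobenius norm of a matrix $M$. If $a$ is a scalar, $M+a$ means $M+aI$.
Logarithms are natural. A \emph{standard Gaussian} matrix has independent
$\mathcal{CN}(0,1)$ entries. For a function $\phi$ of a complex matrix $X$,
let $\partial_{ij}=\partial/\partial X_{ij}$,
$\bar\partial_{ij}=\partial/\partial\overline{X}_{ij}$ and
$\nabla^2=\sum_{i,j}\partial_{ij}\bar\partial_{ij}$. If $W$ is standard
Gaussian and $\phi$ is smooth with bounded gradient and bounded
$\nabla^2\phi$, then
\begin{equation}\label{eq:heat}
\frac{d}{ds}\EE\,\phi(B+\sqrt s\,W)=\EE\,\nabla^2\phi(B+\sqrt s\,W).
\end{equation}

With $\gamma$ denoting Euler's constant, put
\[
\theta_m=m\Big(1+\frac12+\dots+\frac1m-\log m-\gamma\Big).
\]
Thus $\theta_1\approx0.423$ and $\theta_2\approx0.459$. Classically,
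$0<\theta_m<1/2$ and $\theta_m\to1/2$. If $W$ is $m\times m$ standard
Gaussian, $|\det W|^2$ is distributed as a product of independent Gamma
variables of shapes $1,\dots,m$. Hence
\begin{equation}\label{eq:ell}
\ell_m:=\EE\log|\det W|^2=m\log m-m+\theta_m .
\end{equation}

\subsection{Channel model}

The model is that of \cite{DHLLN}. There are $t$ transmit and $r$ receive
antennas, the noise variance is $\sigma^2>0$, and
\[
H=\sqrt{\frac K{K+1}}\,A+\frac1{\sqrt{(K+1)t}}\,C^{1/2}W\tC^{1/2}.
\]
Here $K\ge0$ is the Rician factor, $A$ is a deterministic $r\times t$ matrix,
$W$ is standard Gaussian, and $C>0$ and $\tC>0$ are the receive and transmit
correlation matrices. The normalization is $\Tr AA^H=\Tr C=r$ and $\Tr\tC=t$.

\subsection{Ergodic mutual information and its approximation}

Let $\cC=\{Q\ge0:\Tr Q=t\}$. For $Q\in\cC$, the EMI is
\[
I(Q)=\EE\log\det\big(I_r+\sigma^{-2}HQH^H\big).
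\]
Its approximation $\bar I(Q)$ is the value of the function
\begin{multline}\label{eq:Vsource}
(\kappa,\tilde\kappa)\mapsto
\log\det\Big(I_t+Q\Big[\frac{\kappa\,\tC}{K+1}
+\frac{K}{\sigma^2(K+1)}A^H\Big(I_r+\frac{\tilde\kappa\,C}{K+1}\Big)^{-1}A\Big]\Big)\\
+\log\det\Big(I_r+\frac{\tilde\kappa\,C}{K+1}\Big)
-\frac{t\sigma^2\kappa\tilde\kappa}{K+1}
\end{multline}
at its unique stationary point in $(0,\infty)^2$. The function $\bar I$ is
continuous and strictly concave on $\cC$. For these facts see
\cite[Theorems 3 and 4, Section V-A]{DHLLN}. We denote by $Q_*$ and $\oQ$ the
maximizers of $I$ and $\bar I$ on $\cC$, so that $I(Q_*)$ is the ergodic
capacity.

\subsection{Summary of the main results}

\begin{enumerate}
\item For all $r,t\ge1$,
\[
\sup|I(Q)-\bar I(Q)|=\theta_{\min(r,t)}<\tfrac12 ,
\]
where the supremum runs over all $\sigma^2,K,A,C,\tC$ and $Q$.
\item For all values of the parameters, $|I(Q)-\bar I(Q)|\le\rho/(2t)$, where
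\begin{equation}\label{eq:rho}
\rho=\frac{\|C\|\,\|\tC^{1/2}Q\tC^{1/2}\|}{(K+1)\sigma^2}.
\end{equation}
\item The loss $I(Q_*)-I(\oQ)$ is always less than one nat. Under the
assumptions of \cite{DHLLN} it is $O(t^{-3})$, and
$\|Q_*-\oQ\|_F=O(t^{-3/2})$.
\end{enumerate}

\section{Non-asymptotic behavior of the ergodic mutual information}
\label{sec:emi}

We first study a model in which the fading is white and the correlations have
been moved into the determinant. We then return to the channel $H$.

\subsection{Study of the equivalent model}

The data are a number $s>0$, an $r\times n$ matrix $B$, an $r\times r$ matrix
$P$ and an $n\times n$ matrix $\tP>0$. We always assume that \emph{either
$P>0$, or $P=0$ and $n>r$}. For $a,b\ge0$ and an $r\times n$ matrix $X$, set
\[
M=\begin{pmatrix}P+a&X\\-X^H&\tP+b\end{pmatrix},\qquad
Z(a,b;X)=\det M=\det(\tP+b)\det\big(P+a+X(\tP+b)^{-1}X^H\big).
\]
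The quantities to be compared are
\[
J=\EE\log Z(0,0;B+\sqrt s\,W)\qquad\text{and}\qquad\bar J=\inf_{U>0}\Psi(U),
\]
where $W$ is standard Gaussian, $U$ is $r\times r$, and
\begin{equation}\label{eq:Psi}
\Psi(U)=\Tr U\big(P+B(\tP+z)^{-1}B^H\big)+\log\det(\tP+z)-\log\det U-r,
\qquad z=s\Tr U .
\end{equation}

\subsubsection{The auxiliary quantities}
When $P+a>0$, the inverse of $M$ has the form
\[
G=M^{-1}=\begin{pmatrix}T&-L^H\\L&\tT\end{pmatrix},\qquad
\begin{aligned}
T&=\big(P+a+X(\tP+b)^{-1}X^H\big)^{-1},\\
\tT&=\big(\tP+b+X^H(P+a)^{-1}X\big)^{-1}.
\end{aligned}
\]
Differentiating the determinant and the inverse gives
\begin{equation}\label{eq:der}
\partial_a\log Z=\Tr T,\quad\partial_b\log Z=\Tr\tT,\quad
\partial_{ij}\log Z=L_{ji},\quad
\partial_{ij}\bar\partial_{ij}\log Z=T_{ii}\tT_{jj}.
\end{equation}
The traces of the diagonal blocks of $MG=I$ give
\begin{equation}\label{eq:index}
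\Tr(\tP+b)\tT-\Tr(P+a)T=n-r .
\end{equation}
Let $V(a,b)=\log Z(a,b;B)-ab/s$. Its stationary points solve, with $X=B$,
\begin{equation}\label{eq:fix}
a=s\Tr\tT,\qquad b=s\Tr T .
\end{equation}
To a solution we attach the numbers
\begin{gather*}
\alpha=\Tr T^2,\qquad\ta=\Tr\tT^2,\qquad\mu=s^{-1}-\|L\|_F^2,\qquad
\Delta=\mu^2-\alpha\ta,\\
\beta=\Tr(TPT+L^H\tP L),\qquad\tb=\Tr(\tT\tP\tT+LPL^H).
\end{gather*}

\begin{lemma}\label{lem:aux}
System \eqref{eq:fix} has a solution with $a,b>0$. Any such solution has the
following properties.
\begin{itemize}
\item[(i)] $\displaystyle\bar J=\Psi(T)=V(a,b)
=\max_{u>0}\ \inf_{a',b'>0,\ a'b'=u}V(a',b')$.
\item[(ii)] $b\mu=a\alpha+\beta$, \ $a\mu=b\ta+\tb$, \ $\mu>0$, \ and \
$\Delta\ge\mu\max(\beta/b,\tb/a)>0$.
\item[(iii)] $\bar J$ is a smooth function of $(s,B,\tP)$. If $(B,\tP)$ depends
smoothly on a real parameter $\epsilon$, then
\begin{equation}\label{eq:second}
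\frac{d^2\bar J}{d\epsilon^2}=\partial_\epsilon^2\log Z
+\frac{2\mu v\tilde v-\ta v^2-\alpha\tilde v^2}{\Delta},\qquad
v=\partial_\epsilon\Tr T,\quad\tilde v=\partial_\epsilon\Tr\tT,
\end{equation}
where $\partial_\epsilon$ is taken at fixed $(a,b)$.
\end{itemize}
\end{lemma}

The proof is in Appendix \ref{app:aux}. For $P>0$, existence and the
positivity of $\Delta$ are already in \cite{DHLLN}. The infimum over $a'b'=u$
is a polynomial capacity in the sense of Gurvits, whose connection with free
determinants appears in \cite{MS}.

\subsubsection{The error bounds}
We begin with a square matrix at infinite SNR.

\begin{proposition}\label{prop:square}
Let $B$ and $W$ be $r\times r$, with $W$ standard Gaussian. Then
\[
0\le\EE\log|\det(B+W)|^2-\max_{u\ge0}\big[\log\det(u+B^HB)-u\big]\le\theta_r .
\]
\end{proposition}

Proposition \ref{prop:square} is proved in Appendix \ref{app:square}. In
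Appendix \ref{app:main} we reduce the general case to it, and obtain the
following.

\begin{theorem}\label{th:sharp}
If $P>0$, then $|J-\bar J|\le\theta_{\min(r,n)}$.
\end{theorem}

The next bound, proved in Appendix \ref{app:rate}, is the better one when $s$
is small.

\begin{theorem}\label{th:rate}
If $P>0$, then
$-\frac s2\|P^{-1}\|\,\|\tP^{-1}\|\le J-\bar J\le\frac s4\|P^{-1}\|\,\|\tP^{-1}\|$.
\end{theorem}

\subsection{Study of the EMI $I(Q)$}

\begin{theorem}\label{th:main}
Let $r,t\ge1$ and $m=\min(r,t)$. For all $\sigma^2,K,A,C,\tC$ and all
$Q\in\cC$,
\begin{equation}\label{eq:main}
|I(Q)-\bar I(Q)|\le\theta_m<\frac12
\qquad\text{and}\qquad
-\frac\rho{2t}\le I(Q)-\bar I(Q)\le\frac\rho{4t},
\end{equation}
where $\rho$ is given by \eqref{eq:rho}. For no pair $(r,t)$ can $\theta_m$ be
replaced by a smaller constant.
\end{theorem}

\begin{IEEEproof}
By continuity we may assume $Q>0$. Take $n=t$ and
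\begin{equation}\label{eq:dict}
s=\frac1t,\quad P=(K+1)\sigma^2C^{-1},\quad R=\tC^{1/2}Q\tC^{1/2},\quad
\tP=R^{-1},\quad B=\sqrt K\,C^{-1/2}A\tC^{-1/2}.
\end{equation}
Then $H=(K+1)^{-1/2}C^{1/2}(B+\sqrt s\,W)\tC^{1/2}$, so that $I(Q)=J-c_0$ with
$c_0=\log\det P+\log\det\tP$. Moreover,
\[
V(a,b)-c_0=\log\det\big(I+R[b+B^H(P+a)^{-1}B]\big)+\log\det(I+aP^{-1})-tab .
\]
This is \eqref{eq:Vsource} with $a=\sigma^2\tilde\kappa$ and $b=\kappa/(K+1)$.
Lemma \ref{lem:aux}(i) therefore gives $\bar I(Q)=\bar J-c_0$, and
\eqref{eq:main} follows from Theorems \ref{th:sharp} and \ref{th:rate}.

To see that $\theta_m$ is optimal, take $K=0$ and $\tC=I$. Replacing $U$ by
$P^{-1/2}UP^{-1/2}$ in \eqref{eq:Psi} gives, for every $U>0$,
\[
\bar I(Q)\le\Tr U-\log\det U-r+\log\det\Big(I+\frac{\Tr CU}{t\sigma^2}\,Q\Big).
\]
Put $\omega=r/(m^2\sigma^2)$ and $U=\omega^{-1/2}I_m\oplus I_{r-m}$. Let
$C\to\frac rm(I_m\oplus0)$ and $Q\to\frac tm(I_m\oplus0)$. The right-hand side
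tends to
\[
m\log(m\omega+\omega^{1/2})-m+m\omega^{-1/2},
\]
while the limit of $I(Q)$ is at least $m\log\omega+\ell_m$. By \eqref{eq:ell},
the second quantity minus the first tends to $\theta_m$ as $\sigma\to0$.
\end{IEEEproof}

\begin{remark}
The second bound in \eqref{eq:main} contains the estimate $O(1/t)$ of
\cite[Theorem 3]{DHLLN}. It involves neither $A$, nor $r/t$, nor the smallest
eigenvalue of $\tC$. It also shows that the error tends to zero at any SNR such
that $\rho=o(t)$.
\end{remark}

\begin{remark}\label{rem:sign}
For Rayleigh channels with $C=I$, Lemma \ref{lem:ray} in Appendix
\ref{app:main} also gives the sign of the error, so that
$0\le I(Q)-\bar I(Q)\le\theta_m$. (Take $U$ proportional to the identity in
\eqref{eq:Psi}.) We have not been able to decide whether $I\ge\bar I$ holds for
every channel.
\end{remark}

\section{Strong concavity of $\bar I(Q)$ and approximation of the capacity}
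\label{sec:cap}

By the \emph{classical regime} we mean that of \cite[Proposition 3]{DHLLN}:
$\sigma^2$ and $K$ are fixed, $t\to\infty$, the ratio $t/r$ has a limit in
$(0,\infty)$, and $\|A\|$, $\|C\|$, $\|\tC\|$, $\|C^{-1}\|$, $\|\tC^{-1}\|$ stay
bounded. That proposition states that $\|Q_*\|$ and $\|\oQ\|$ then stay
bounded, and that $I(Q_*)-I(\oQ)=O(1/t)$.

\subsection{Curvature of $\bar I$ and regularity of the error}

\begin{proposition}\label{prop:reg}
Consider the classical regime and fix $q<\infty$. There are constants
$c_1,c_2>0$, independent of $t$, such that for all $Q_1,Q_2\in\cC$ of norm at
most $q$,
\begin{align}
\bar I\Big(\frac{Q_1+Q_2}2\Big)&\ge\frac{\bar I(Q_1)+\bar I(Q_2)}2
+c_1\|Q_1-Q_2\|_F^2,\label{eq:conc}\\
\big|(I-\bar I)(Q_1)-(I-\bar I)(Q_2)\big|&\le c_2\,t^{-3/2}\|Q_1-Q_2\|_F.
\label{eq:lip}
\end{align}
\end{proposition}

\begin{IEEEproof}
By continuity, assume $Q_1,Q_2>0$. Let $R_1,R_2$ be the matrices given by
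\eqref{eq:dict}. Their norms are at most a constant $q'$, and $\|R_1-R_2\|_F$
is within constant factors of $\|Q_1-Q_2\|_F$. Up to terms that do not depend
on $R$, the function $\Psi(U)-c_0$ equals
\[
\log\det(I+zR)+z^{-1}\Tr UB\big(I-(I+zR)^{-1}\big)B^H .
\]
The second term is concave in $R$. Along the segment from $R_1$ to $R_2$, the
second derivative of the first term is at most
$-z^2(1+zq')^{-2}\|R_1-R_2\|_F^2$.

Choose for $U$ the minimizer $T$ at the midpoint. Since $a\le q'$,
\[
z=t^{-1}\Tr T\ge(r/t)\big(\|P\|+q'+q'\|B\|^2\big)^{-1},
\]
which is bounded away from zero. For this $U$, the function $\Psi(U)-c_0$
equals $\bar I$ at the midpoint and is at least $\bar I$ at the two ends. This
proves \eqref{eq:conc}. Inequality \eqref{eq:lip} is proved in Appendix
\ref{app:lip}.
\end{IEEEproof}

\subsection{Approximation of the capacity}

\begin{theorem}\label{th:cap}
Let $m=\min(r,t)$.
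\begin{itemize}
\item[(i)] For every channel, $|I(Q_*)-\bar I(\oQ)|\le\theta_m$ and
$0\le I(Q_*)-I(\oQ)\le2\theta_m<1$.
\item[(ii)] In the classical regime, $I(Q_*)-I(\oQ)=O(t^{-3})$ and
$\|Q_*-\oQ\|_F=O(t^{-3/2})$.
\end{itemize}
\end{theorem}

\begin{IEEEproof}
By Theorem \ref{th:main},
\[
\bar I(\oQ)-\theta_m\le I(\oQ)\le I(Q_*)\le\bar I(Q_*)+\theta_m
\le\bar I(\oQ)+\theta_m ,
\]
which gives (i). For (ii), Proposition \ref{prop:reg} applies to $Q_*$ and
$\oQ$, whose norms are bounded. Let $d=\|Q_*-\oQ\|_F$. Since $\oQ$ maximizes
$\bar I$, \eqref{eq:conc} yields $\bar I(Q_*)-\bar I(\oQ)\le-2c_1d^2$. With
\eqref{eq:lip} we get
\[
0\le I(Q_*)-I(\oQ)\le c_2t^{-3/2}d-2c_1d^2\le\frac{c_2^2}{8c_1}\,t^{-3}.
\]
The first two inequalities also give $d\le c_2t^{-3/2}/(2c_1)$.
\end{IEEEproof}

\section{Conclusions}

The large system approximation of the EMI of a correlated Rician channel is
accurate to within half a nat for every size and every SNR. Its worst case
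absolute error is exactly $\theta_{\min(r,t)}$, and is approached by square
uncorrelated Rayleigh channels at high SNR. Maximizing the approximation
instead of the EMI costs less than one nat in all cases, and $O(t^{-3})$ in the
classical regime. The sign of the error in general remains open (Remark
\ref{rem:sign}), and we do not claim that the bounds on the capacity loss are
optimal.

\appendices

\section{Proof of Lemma \ref{lem:aux}}\label{app:aux}

If $P>0$, the map $(a,b)\mapsto(s\Tr\tT,s\Tr T)$ has positive values and sends
$[0,s\Tr\tP^{-1}]\times[0,s\Tr P^{-1}]$ into itself. Brouwer's theorem gives a
positive solution. At any solution $b\Tr\tT=a\Tr T$, so \eqref{eq:index}
becomes
\begin{equation}\label{eq:index2}
\Tr\tP\tT=n-r+\Tr PT .
\end{equation}
If $P=0$ and $n>r$, consider solutions for $P=\epsilon I$. They satisfy
$s(n-r)/\|\tP\|\le a\le s\Tr\tP^{-1}$ and $b\le sr/a$. A limit point as
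$\epsilon\to0$ solves \eqref{eq:fix} for $P=0$, with $a>0$ and $b=s\Tr T>0$.

(i) For $N>0$ we have $\log\det N\le\Tr UN-\log\det U-r$, with equality at
$U=N^{-1}$. Taking $N=P+a'+B(\tP+z)^{-1}B^H$ gives $\Psi(U)\ge V(a',z)$ for all
$a'>0$, and $\Psi(T)=V(a,b)$. Hence, for every $u>0$,
\[
\inf_{a'b'=u}V(a',b')\le\bar J\le V(a,b).
\]
After diagonalizing $P$ and $\tP$, the Cauchy--Binet formula shows that $Z$ is
a polynomial in $(a,b)$ with nonnegative coefficients. Thus
$x\mapsto V(ae^x,be^{-x})$ is convex. It is stationary at $0$, so the infimum
equals $V(a,b)$ when $u=ab$.

(ii) The blocks of the identity $G^H(M+M^H)G=G+G^H$ are
\begin{equation}\label{eq:ward}
\begin{gathered}
T(P+a)T+L^H(\tP+b)L=T,\qquad\tT(\tP+b)\tT+L(P+a)L^H=\tT,\\
L(P+a)T=\tT(\tP+b)L .
\end{gathered}
\end{equation}
The traces of the first two, with \eqref{eq:fix}, give the two equalities of
(ii). In particular $\mu>0$ and $\alpha\ta=(\mu-\beta/b)(\mu-\tb/a)$, where
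both factors lie in $(0,\mu]$. The bound on $\Delta$ follows, and
$\tb\ge\Tr\tT\tP\tT>0$.

(iii) The Hessian of $V$ is
$\mathcal H=-\left(\begin{smallmatrix}\alpha&\mu\\ \mu&\ta\end{smallmatrix}\right)$,
whose determinant is $-\Delta\ne0$. By the implicit function theorem the
solution extends to a smooth local branch, and $V=\bar J$ along this branch by
(i). The second derivative of the stationary value is
$\partial_\epsilon^2V-(v,\tilde v)\mathcal H^{-1}(v,\tilde v)^{\mathsf T}$,
which is \eqref{eq:second}.

\section{Proof of Proposition \ref{prop:square}}\label{app:square}

Both terms are continuous in $B$, so we may assume that the eigenvalues
$\lambda_1,\dots,\lambda_r$ of $B^HB$ are positive and distinct. Set
\[
f(s)=\EE\log|\det(B+\sqrt s\,W)|^2,\qquad
\bar f(s)=\max_{u\ge0}\Big[\sum_i\log(u+\lambda_i)-\frac us\Big].
\]
For small $s$ the maximum is at $u=0$. Then $f(s)\ge\log|\det B|^2=\bar f(s)$,
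because $\log|\det|$ is plurisubharmonic. As $s\to\infty$, scaling and
continuity give $f(s)-\bar f(s)\to\ell_r-(r\log r-r)=\theta_r$. It therefore
suffices to prove that \emph{$f-\bar f$ is nondecreasing}.

\subsection{Reduction to the eigenvalue density at the origin}

Let $x_1,\dots,x_r$ be the eigenvalues of $XX^H$, where $X=B+\sqrt s\,W$. Let
$\nu_s$ be their mean density, of total mass $r$. We shall see that it is
continuous on $[0,\infty)$. Use \eqref{eq:heat}, \eqref{eq:der} and
\eqref{eq:index} with $P=\epsilon I$, $\tP=I$ and $a=b=0$:
\[
\frac d{ds}\EE\log\det(\epsilon+XX^H)
=\epsilon\,\EE\Big(\sum_i\frac1{\epsilon+x_i}\Big)^2
\ge\EE\sum_i\frac{\epsilon}{(\epsilon+x_i)^2}
=\int_0^\infty\frac{\nu_s(\epsilon y)}{(1+y)^2}\,dy .
\]
Letting $\epsilon\to0$, Fatou's lemma gives
$f(s_2)-f(s_1)\ge\int_{s_1}^{s_2}\nu_s(0)\,ds$ for $s_1<s_2$. We must thus show
that $\nu_s(0)\ge\bar f'(s)$, and by scaling we may take $s=1$.

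Let $u_0$ be the root of $\sum_i(u+\lambda_i)^{-1}=1$ in
$\mathcal I=(-\min_i\lambda_i,\infty)$. The maximizer in $\bar f(1)$ is
$\max(u_0,0)$, and this number is also $\bar f'(1)$. Our goal is therefore
\begin{equation}\label{eq:goal}
\nu_1(0)\ge\max(u_0,0).
\end{equation}

\subsection{A probabilistic expression of $\nu_1(0)$}

Let $p(\lambda,x)=e^{-\lambda-x}\sum_{k\ge0}(\lambda x)^k/k!^2$. This is the
density of $|\sqrt\lambda+w|^2$ for $w\sim\mathcal{CN}(0,1)$. The unordered
eigenvalues of a noncentral complex Wishart matrix have the classical density
\cite{James,KA}
\[
\frac1{r!}\prod_{i<j}\frac{x_j-x_i}{\lambda_j-\lambda_i}\;
\det[p(\lambda_i,x_j)] .
\]
The operator $(\mathcal Pq)(\lambda)=\int_0^\infty p(\lambda,x)q(x)\,dx$ sends
$x^k$ to the monic polynomial $k!\,\mathrm L_k(-\lambda)$, where $\mathrm L_k$
is the Laguerre polynomial. By orthogonality,
$q(0)=\int_0^\infty e^{-u}(\mathcal Pq)(-u)\,du$ for every polynomial $q$.

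Define polynomials $q_i$ of degree $r-1$ by
$\mathcal Pq_i(\lambda)=\prod_{j\ne i}\frac{\lambda-\lambda_j}{\lambda_i-\lambda_j}$.
They are biorthogonal to the functions $p(\lambda_j,\cdot)$, and the joint
density equals $\frac1{r!}\det[q_i(x_j)]\det[p(\lambda_i,x_j)]$. Integrating
out all variables but one gives $\nu_1(x)=\sum_iq_i(x)p(\lambda_i,x)$. Hence
\[
\nu_1(0)=\int_0^\infty\sum_ie^{-(u+\lambda_i)}
\prod_{j\ne i}\frac{u+\lambda_j}{\lambda_j-\lambda_i}\,du
=\int_0^\infty\PP\Big(\sum_i\frac{\xi_i}{u+\lambda_i}>1\Big)du ,
\]
where the $\xi_i$ are independent exponential variables of mean one. The second
equality is the usual formula for the tail of a sum of exponential variables
with distinct rates.

Let $u_*$ be the random root of $\sum_i\xi_i/(u+\lambda_i)=1$ in $\mathcal I$.
We have shown that $\nu_1(0)=\EE\max(u_*,0)$. So \eqref{eq:goal} will follow
from $\EE u_*\ge u_0$.

\subsection{Proof that $\EE u_*\ge u_0$}

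Put $\chi(u)=e^{-u}\prod_i(u+\lambda_i)$ and $g_i=(u_0+\lambda_i)^{-1}$, so
that $\sum_ig_i=1$. Make the change of variables $\xi_i=y_i(u+\lambda_i)$, with
$u\in\mathcal I$ and $y$ in the unit simplex. Its Jacobian is
$\prod_i(u+\lambda_i)\sum_iy_i/(u+\lambda_i)$. Hence $u_*$ has the density
\[
\chi(u)\sum_i\frac{w_i}{u+\lambda_i},\qquad
w_i=\int y_i\,e^{-\sum_j\lambda_jy_j}\,dy .
\]
Let $\varphi$ be the density of $S=\sum_ig_i\xi_i$, which is log-concave. Given
$S=1$, the vector $(g_i\xi_i)_i$ has a density proportional to
$e^{-\sum_j\lambda_jy_j}$ on the simplex. So $w_i=w\,g_ik_i$, where
$w=\sum_jw_j$ and $k_i=\EE[\xi_i\mid S=1]$. In particular $\sum_ig_ik_i=1$.
Since $xe^{-x}$ is the density of a sum of two independent exponential
variables, $k_i=k(g_i)$ with
\[
k(g)=\frac1g\int_0^\infty\frac{\varphi(1-y)}{\varphi(1)}\,e^{-y/g}\,dy .
\]
We obtain
\begin{equation}\label{eq:Eu}
\EE u_*-u_0=w\sum_ig_i^2k_ih_i,\qquad
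h_i=\int_{\mathcal I}\chi(u)\,\frac{u-u_0}{1+g_i(u-u_0)}\,du .
\end{equation}
The number $h_i$ is nonincreasing as a function of $g_i$. Since $\chi$ vanishes
at both ends of $\mathcal I$,
\begin{equation}\label{eq:zero}
\sum_ig_i^2h_i=\int_{\mathcal I}\chi(u)\sum_i\Big(g_i-\frac1{u+\lambda_i}\Big)du
=-\int_{\mathcal I}\chi'(u)\,du=0 .
\end{equation}

We claim that \emph{for $0<\kappa\le1$, the sign of $k(g)-\kappa$ is
nonincreasing in $g$}. This is an instance of variation diminishing
\cite{Karlin}. By log-concavity, the set of $y\ge0$ where
$\varphi(1-y)\ge\kappa\varphi(1)$ is an interval with endpoints $0$ and some
$y_0\le1$. In the identity
\[
g\,e^{y_0/g}\,(k(g)-\kappa)
=\int_0^\infty\Big(\frac{\varphi(1-y)}{\varphi(1)}-\kappa\Big)e^{(y_0-y)/g}\,dy ,
\]
the integrand is nonincreasing in $g$ for every $y$. The claim follows.

We now use twice the following rule. Suppose that $\sum_id_i=0$, and that both
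$e_i$ and the sign of $d_i$ are nonincreasing in $g_i$. Then
$\sum_id_ie_i\ge0$. Indeed, after subtracting a suitable constant from the
$e_i$, every term is nonnegative.

With $d_i=g_i(k_i-1)$ and $e_i=-g_i$, the rule gives
$\bar k:=\sum_ig_i^2k_i/\sum_ig_i^2\le1$. The claim thus applies to
$\kappa=\bar k$. With $d_i=g_i^2(k_i-\bar k)$ and $e_i=h_i$, the rule and
\eqref{eq:zero} give $\sum_ig_i^2k_ih_i\ge0$. By \eqref{eq:Eu}, the proof is
complete.

\section{Proof of Theorem \ref{th:sharp}}\label{app:main}

Dividing $P,\tP,B$ by $\sqrt s$ and replacing $s$ by $1$ shifts $J$ and
$\bar J$ by the same constant. So we take $s=1$ and write $X=B+W$. When $P>0$,
exchanging $(P,\tP,B)$ with $(\tP,P,B^H)$ changes neither $J$ nor, by Lemma
\ref{lem:aux}(i), $\bar J$. So we also assume $r\le n$.

\subsection{The upper bound when $P=0$ and $n>r$}

Fix $B$ and let $\Lambda=\tP^{-1}$ vary, with eigenvalues
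$\lambda_1\ge\dots\ge\lambda_n>0$. Put
\[
F(\Lambda)=J+\log\det\Lambda=\EE\log\det X\Lambda X^H,\qquad
\bar F(\Lambda)=\bar J+\log\det\Lambda .
\]
We show that $F-\bar F\le\theta_r$. Replacing $\Lambda$ by $c\Lambda$ adds
$r\log c$ to both functions (for $\bar F$, replace $U$ by $U/c$). Hence
$F-\bar F$ is scale invariant.

\subsubsection{The error is subharmonic}
Let $E$ run over an orthonormal basis of the real space of Hermitian
$n\times n$ matrices, and let
\[
\cL\phi(\Lambda)=\sum_E\frac{d^2}{d\epsilon^2}\,
\phi\big(\Lambda^{1/2}e^{\epsilon E}\Lambda^{1/2}\big)\Big|_{\epsilon=0}.
\]
This is the invariant Laplacian of the positive cone. For Hermitian $N,N'$,
\[
\sum_EE^2=nI,\qquad\sum_E\Tr NENE=(\Tr N)^2,\qquad
\sum_E\Tr NE\,\Tr N'E=\Tr NN' .
\]
Let $Y$ be a $j\times n$ matrix of rank $j$, and let $\Pi$ be the orthogonal
projection onto the range of $\Lambda^{1/2}Y^H$. The second derivative of
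$\log\det Y\Lambda Y^H$ in the direction $E$ is $\Tr\Pi E^2-\Tr\Pi E\Pi E$.
This gives the classical identity
\begin{equation}\label{eq:Lconst}
\cL\log\det Y\Lambda Y^H=j(n-j).
\end{equation}
These derivatives are bounded uniformly in $Y$, so $\cL F=r(n-r)$.

To compute $\cL\bar F$, apply \eqref{eq:second} along
$\tP^{1/2}e^{-\epsilon E}\tP^{1/2}$. The term $\log\det\Lambda$ is affine in
$\epsilon$. Introduce the nonnegative matrices
\[
N=\tP^{1/2}\tT\tP^{1/2},\qquad N_1=\tP^{1/2}LL^H\tP^{1/2},\qquad
N_2=\tP^{1/2}\tT^2\tP^{1/2}.
\]
Then $\partial_\epsilon^2\log Z=\Tr NE^2-\Tr NENE$, $v=-\Tr N_1E$ and
$\tilde v=\Tr N_2E$. By \eqref{eq:index2}, $\Tr N=n-r$. Summing over $E$,
\[
\cL\bar F=r(n-r)-\frac{2\mu\Tr N_1N_2+\ta\Tr N_1^2+\alpha\Tr N_2^2}\Delta
\le r(n-r).
\]
We have proved
\begin{equation}\label{eq:sub}
\cL(F-\bar F)\ge0 .
\end{equation}

\subsubsection{The error when $\lambda_{r+1}/\lambda_r$ is small}
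We claim that
\begin{equation}\label{eq:bdry}
F(\Lambda)-\bar F(\Lambda)\le\theta_r+\varepsilon(\lambda_{r+1}/\lambda_r),
\end{equation}
where the function $\varepsilon$ depends only on $B$, is bounded on $(0,1]$,
and tends to $0$ at $0$.

Work in an eigenbasis of $\Lambda$, which does not change $\|B\|_F$. Let $X_1$
and $B_1$ consist of the first $r$ columns of $X$ and $B$. By Cauchy--Binet,
\[
\det X\Lambda X^H\le\lambda_1\cdots\lambda_r
\Big(|\det X_1|^2+\frac{\lambda_{r+1}}{\lambda_r}\det XX^H\Big).
\]
The density of $X$ is at most $e^{\|B\|_F^2-\|X\|_F^2/2}$. Hence
\[
F(\Lambda)\le\sum_{i\le r}\log\lambda_i+\EE\log|\det X_1|^2
+\varepsilon(\lambda_{r+1}/\lambda_r),
\]
where
\[
\varepsilon(x)=\int\log\Big(1+x\,\frac{\det XX^H}{|\det X_1|^2}\Big)
e^{\|B\|_F^2-\|X\|_F^2/2}\,dX .
\]
This function has the stated properties by dominated convergence.

On the other hand, if $ab=u$, then
\begin{align*}
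V(a,b)+\log\det\Lambda
&=r\log a+\log\det\big(I+a^{-1}\Lambda^{1/2}(u+B^HB)\Lambda^{1/2}\big)-u\\
&\ge\sum_{i\le r}\log\lambda_i+\log\det(u+B_1^HB_1)-u ,
\end{align*}
because $\det(I+N')$ dominates each principal minor of a matrix $N'\ge0$. By
Lemma \ref{lem:aux}(i), the last expression is a lower bound on
$\bar F(\Lambda)$ for every $u>0$. Proposition \ref{prop:square}, applied to
$B_1$, now gives \eqref{eq:bdry}.

\subsubsection{The maximum principle}
Let $\tau_0=0$. For $1\le j\le n$, let
$\tau_j(\Lambda)=\EE\log\det W_j\Lambda W_j^H$, where $W_j$ is $j\times n$
standard Gaussian. By Cauchy--Binet, $\tau_j-\sum_{i\le j}\log\lambda_i$ is a
bounded function of $\Lambda$. Consider the barrier
\[
\Phi=\tau_1+\tau_{n-1}-\tau_n-n(2\tau_r-\tau_{r-1}-\tau_{r+1}).
\]
It is scale invariant, and it differs from
$\log(\lambda_1/\lambda_n)+n\log(\lambda_{r+1}/\lambda_r)$ by a bounded
function. By \eqref{eq:Lconst}, $\cL\Phi=2(n-1)-2n=-2$.

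Fix $x\in(0,1)$ and $\delta>0$, and let
$\Omega_x=\{\Lambda>0:\lambda_{r+1}/\lambda_r\ge x\}$. On $\Omega_x$, the
function $\Phi$ is bounded below and tends to $+\infty$ with
$\lambda_1/\lambda_n$. By \eqref{eq:bdry}, the scale invariant function
$F-\bar F-\delta\Phi$ therefore attains its maximum over $\Omega_x$. By
\eqref{eq:sub}, $\cL(F-\bar F-\delta\Phi)\ge2\delta>0$. So the maximum is not
interior, and it occurs where $\lambda_{r+1}/\lambda_r=x$. Consequently, on
$\Omega_x$,
\[
F-\bar F-\delta\Phi\le\theta_r+\varepsilon(x)-\delta\inf_{\Omega_x}\Phi .
\]
Letting $\delta\to0$ and then $x\to0$ gives $F-\bar F\le\theta_r$ everywhere.

\subsection{The upper bound when $P>0$}

Apply the previous result to the model with $r+n$ columns given by
\[
P_\epsilon=0,\qquad B_\epsilon=[\,\epsilon^{-1/2}P^{1/2},\ B\,],\qquad
\tP_\epsilon=\epsilon^{-1}I_r\oplus\tP .
\]
It gives $J_\epsilon\le\Psi_\epsilon(U)+\theta_r$ for each $U>0$. With an
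independent $r\times r$ standard Gaussian matrix $W'$,
\begin{align*}
J_\epsilon+r\log\epsilon&=\log\det\tP+\EE\log\det\big[
(P^{1/2}+\sqrt\epsilon\,W')(P^{1/2}+\sqrt\epsilon\,W')^H+X\tP^{-1}X^H\big],\\
\Psi_\epsilon(U)+r\log\epsilon&=\Psi(U)+r\log(1+\epsilon z)
-\frac{\epsilon z}{1+\epsilon z}\Tr UP .
\end{align*}
As $\epsilon\to0$ these tend to $J$ and $\Psi(U)$. For the first limit we use
dominated convergence, noting that $\log\det X\tP^{-1}X^H$ is integrable since
$n\ge r$. Minimizing over $U$ gives $J\le\bar J+\theta_r$.

\subsection{The lower bound}

We first treat centered matrices with one-sided correlation. The argument is an
interpolation with a remainder of constant sign, in the spirit of Guerra's sum
rules \cite{Guerra}.

\begin{lemma}\label{lem:ray}
Let $\Lambda\ge0$ be $N\times N$, let $W$ be $r\times N$ standard Gaussian, and
let $p_0>0$. Then
\[
\EE\log\det(p_0+W\Lambda W^H)\ge
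\min_{z>0}\big[p_0z+\log\det(I+z\Lambda)-r\log z\big]+r\log r-r .
\]
\end{lemma}

\begin{IEEEproof}
We may take $\Lambda=\operatorname{diag}(\lambda_j)$. Let $z_0$ be the
minimizer. For $x\ge0$, put $\lambda_j(x)=\max(\lambda_j-x,0)$ and
$z=z(x)=z_0/(1+xz_0)$. Define $p=p(x)$ by
\begin{equation}\label{eq:p}
pz=r-\sum_j\frac{z\lambda_j(x)}{1+z\lambda_j(x)} .
\end{equation}
Stationarity at $z_0$ gives $p(0)=p_0$.

Consider an interval on which exactly $k$ of the $\lambda_j(x)$ are positive.
For these $j$, the quantity $z/(1+z\lambda_j(x))$ is constant in $x$. By
\eqref{eq:p}, the sum of these $k$ quantities is $z(k-r+pz)$. Therefore
$(pz)'=z(k-r+pz)\ge0$, and $p$ stays positive. Since $z'=-z^2$, we get
$p'=k-r+2pz$. Set
\[
f(x)=\EE\log\det\big(p+W\Lambda(x)W^H\big),\qquad
\bar f(x)=pz+\sum_j\log(1+z\lambda_j(x))-r\log\frac zr-r .
\]
By \eqref{eq:p}, the expression defining $\bar f$ is stationary in $z$. Hence
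$\bar f'=p'z-z(k-r+pz)=pz^2$.

Let $\eta=\Tr(p+W\Lambda(x)W^H)^{-1}$. Apply \eqref{eq:heat} to each of the $k$
nonzero columns of $W\Lambda(x)^{1/2}$, and use \eqref{eq:der} and
\eqref{eq:index} with $P=pI_r$, $\tP=I_k$ and $a=b=0$. This gives
\[
f'=p'\,\EE\eta-\EE\big[\eta\,(k-r+p\eta)\big]=pz^2-p\,\EE(\eta-z)^2 .
\]
So the continuous function $f-\bar f$ is nonincreasing. For
$x\ge\max_j\lambda_j$ we have $pz=r$ and $f=\bar f=r\log p$. Thus
$f(0)\ge\bar f(0)$.
\end{IEEEproof}

Return to the model with $P>0$ and $r\le n$, and write
\[
\hat X=[\,P^{1/2},\ X\tP^{-1/2}\,],\qquad\hat B=\EE\hat X,\qquad
\Gamma=0_r\oplus\tP^{-1}.
\]
Then $J-\log\det\tP=\EE\log\det\hat X\hat X^H$. Let $Y$ and $W'$ be independent
standard Gaussian matrices, independent of $X$, of sizes $(r+n)\times r$ and
$r\times r$. We evaluate $\EE\log|\det\hat XY|^2$ in two ways.

Given $\hat X$, the matrix $\hat XY$ has the law of
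$(\hat X\hat X^H)^{1/2}W'$. Given $Y$, it has the law of
$(\hat BYS^{-1/2}+W')S^{1/2}$, where $S=Y^H\Gamma Y$ is almost surely
invertible. The lower bound of Proposition \ref{prop:square} thus gives, for
every $u>0$,
\[
J-\log\det\tP+\ell_r=\EE\log|\det\hat XY|^2\ge\EE\log\det Y^H\Lambda_uY-u,
\qquad\Lambda_u=u\Gamma+\hat B^H\hat B .
\]
Letting $p_0\downarrow0$ in Lemma \ref{lem:ray},
\[
\EE\log\det Y^H\Lambda_uY\ge
\inf_{z>0}\big[\log\det(I+z\Lambda_u)-r\log z\big]+r\log r-r .
\]
Finally, $\hat B(I+b\Gamma)^{-1}\hat B^H=P+B(\tP+b)^{-1}B^H$, so that
\[
\log\det(I+z\Lambda_u)-r\log z-u=V(1/z,uz)-\log\det\tP .
\]
With \eqref{eq:ell}, these three relations give
$J\ge\inf_{ab=u}V(a,b)-\theta_r$. Maximizing over $u$ and using Lemma
\ref{lem:aux}(i), we obtain $J\ge\bar J-\theta_r$. Theorem \ref{th:sharp} is
proved.

\section{Proof of Theorem \ref{th:rate}}\label{app:rate}

We transfer the variance gradually from the approximation to the Gaussian
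matrix. Interpolations of this kind between a Gaussian and a free model are
used in \cite{BBvH} and, in the present form, by Wang, Lau and Zhou \cite{WLZ}.
Here the derivative can be computed exactly and bounded pointwise.

For $0<\tau\le s$, let $\bar J_\tau(X)$ be the value of $\bar J$ when $(s,B)$
is replaced by $(\tau,X)$. All auxiliary quantities below refer to these data.
By stationarity, $\partial_\tau\bar J_\tau=ab/\tau^2=\Tr T\,\Tr\tT$. Moreover
$\partial_{ij}\Tr T=-(LT)_{ji}$ and $\partial_{ij}\Tr\tT=-(\tT L)_{ji}$. Apply
\eqref{eq:second} to the real and imaginary parts of each entry of $X$ and use
\eqref{eq:der}:
\begin{equation}\label{eq:D}
D_\tau(X):=\nabla^2\bar J_\tau-\partial_\tau\bar J_\tau
=\frac{2\mu\,\zeta-\ta\|LT\|_F^2-\alpha\|\tT L\|_F^2}\Delta,\qquad
\zeta=\Tr TL^H\tT L .
\end{equation}
Note that $0\le\zeta\le\|LT\|_F\|\tT L\|_F\le\sqrt{\alpha\ta}\,\|L\|^2$.

Put $x=\lambda_{\min}(P)+a$ and $y=\lambda_{\min}(\tP)+b$. We claim that
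\begin{equation}\label{eq:Dbound}
-\frac1{2xy}\le D_\tau\le\frac1{4xy}.
\end{equation}
By \eqref{eq:ward}, $yL^HL\le T-xT^2\le1/(4x)$, so $\|L\|^2\le1/(4xy)$. The
numerator in \eqref{eq:D} is at most $2(\mu-\sqrt{\alpha\ta})\zeta$. Since
$\mu>\sqrt{\alpha\ta}$,
\[
D_\tau\le\frac{2\zeta}{\mu+\sqrt{\alpha\ta}}\le\|L\|^2\le\frac1{4xy}.
\]

For the lower bound, suppose first that $xy\ge2ab$. Lemma \ref{lem:aux}(ii)
gives $b\mu\ge x\alpha$ and $a\mu\ge y\ta$, hence $\Delta\ge\alpha\ta$. Then
$-D_\tau\le2\alpha\ta\|L\|^2/\Delta\le1/(2xy)$.

Suppose now that $xy<2ab$. Since $\ta\le\mu a/b$ and $\alpha\le\mu b/a$,
\[
-D_\tau\le\frac\mu{ab\,\Delta}\,\|aLT-b\tT L\|_F^2 .
\]
The last identity in \eqref{eq:ward} gives
\[
aLT-b\tT L=\tT\tP L-LPT
=\begin{pmatrix}\tT\tP^{1/2}&-LP^{1/2}\end{pmatrix}
\begin{pmatrix}\tP^{1/2}L\\P^{1/2}T\end{pmatrix}.
\]
The squared Frobenius norm of the first factor is $\tb$. The squared spectral
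norm of the second is $\|L^H\tP L+TPT\|\le\|T-aT^2\|\le1/(4a)$. Using
$\Delta\ge\mu\tb/a$, we get $-D_\tau\le1/(4ab)\le1/(2xy)$. This proves
\eqref{eq:Dbound}.

The matrices $T,\tT,L$ and the function $D_\tau$ are bounded uniformly in
$(\tau,X)$. So \eqref{eq:heat} applies, and the derivative of
$\tau\mapsto\EE\bar J_\tau(B+\sqrt{s-\tau}\,W)$ is $-\EE D_\tau$. As $\tau\to0$
we have $a,b=O(\tau)$, and $\bar J_\tau(X)\to\log Z(0,0;X)$ uniformly in $X$.
Therefore
\begin{equation}\label{eq:int}
J-\bar J=\int_0^s\EE\,D_\tau\big(B+\sqrt{s-\tau}\,W\big)\,d\tau .
\end{equation}
Since $1/(xy)\le\|P^{-1}\|\,\|\tP^{-1}\|$, Theorem \ref{th:rate} follows.

\section{End of the proof of Proposition \ref{prop:reg}}\label{app:lip}

We use the data \eqref{eq:dict}, with $R$ on the segment from $R_1$ to $R_2$. A
dot denotes the derivative along this segment, and $d=\|\dot R\|_F=\|R_1-R_2\|_F$.
Fix $X$ and $0<\tau\le1/t$. We write $f\lesssim g$ if $f\le c(1+\|X\|)^kg$ for
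constants $c,k$ that do not depend on $t,\tau,X,R_1,R_2$. We show that
\begin{equation}\label{eq:Ddot}
|\dot D_\tau(X)|\lesssim t^{-1/2}d .
\end{equation}

First, $\|G\|\le\max(\|P^{-1}\|,\|R\|)\lesssim1$. Hence $a$, $b$, $\tau\alpha$,
$\tau\ta$ and $\tau\mu$ are all $\lesssim1$. Next,
\[
\lambda_{\min}(T)^{-1}\le\|P\|+a+\|R\|\,\|X\|^2\lesssim1,\qquad
\beta\ge\lambda_{\min}(P)\lambda_{\min}(T)\Tr T .
\]
Since $\Tr T=b/\tau$ and $\mu\ge\beta/b$, Lemma \ref{lem:aux}(ii) gives
\begin{equation}\label{eq:stab}
\tau^2\Delta\ge(\tau\beta/b)^2\ge\big(\lambda_{\min}(P)\lambda_{\min}(T)\big)^2,
\qquad\text{so that}\qquad(\tau^2\Delta)^{-1}\lesssim1 .
\end{equation}

At fixed $(a,b)$, the derivative of $G$ is
\[
G'=\begin{pmatrix}-L^H\tP\\ \tT\tP\end{pmatrix}\dot R
\begin{pmatrix}\tP L&\tP\tT\end{pmatrix}.
\]
From $MG=I$ we have $\tP L=X^HT-bL$ and $\tP\tT=I-b\tT-X^HL^H$. Hence
$\|G'\|_F\lesssim d$, even if $R$ is nearly singular. The traces $v,\tilde v$ of
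the diagonal blocks of $G'$ therefore satisfy
$\tau|v|+\tau|\tilde v|\lesssim t^{-1/2}d$. Differentiating \eqref{eq:fix}
gives
\[
\begin{pmatrix}\tau\alpha&\tau\mu\\ \tau\mu&\tau\ta\end{pmatrix}
\begin{pmatrix}\dot a\\ \dot b\end{pmatrix}
=\begin{pmatrix}\tau v\\ \tau\tilde v\end{pmatrix}.
\]
By \eqref{eq:stab}, $|\dot a|+|\dot b|\lesssim t^{-1/2}d$. So the total
derivative $\dot G=G'-G(\dot aI_r\oplus\dot bI_t)G$ satisfies
$\|\dot G\|_F\lesssim d$.

Multiply the numerator and the denominator of \eqref{eq:D} by $\tau^2$. Both
become fixed polynomials in quantities of the form $\tau\Tr N$, where $N$ is a
product of at most four blocks of $G$. Each of these satisfies
$|\tau\Tr N|\lesssim1$ and
$|\tau\Tr\dot N|\lesssim\tau\sqrt t\,\|\dot G\|_F\lesssim t^{-1/2}d$. Together
with \eqref{eq:stab}, this proves \eqref{eq:Ddot}.

In \eqref{eq:int} we have $s=1/t$ and $\|X\|\le\|B\|+t^{-1/2}\|W\|$. Each moment
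of this bound is bounded in $t$. Integrating \eqref{eq:Ddot} along the segment
and then in \eqref{eq:int} shows that $J-\bar J$ varies by $O(t^{-3/2}d)$
between $R_1$ and $R_2$. This is \eqref{eq:lip}.

\end{document}
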